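# Double-Time Hankel Determinants, Painlevé V, and Wireless Relaying at Every SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moment generating function of the received signal-to-noise ratio (SNR) in a multiple-antenna amplify-and-forward link is a Hankel determinant of a two-time deformation of the Laguerre weight. Chen, Haq and McKay showed that it obeys a double-time Painlevé equation, which becomes Painlevé V when one time tends to infinity. We prove that the reduction to Painlevé V already takes place at finite times. The determinant equals a Painlevé V tau function times an elementary factor, with an explicit error bound valid at every SNR. We construct the corrections to all orders and show that they make the error exponentially small. We also prove that the Coulomb fluid approximation begins a complete expansion, for any number of times, with a remainder bound of optimal order that is uniform in the dimension, the times and the exponents.

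## I. INTRODUCTION

An amplify-and-forward (AF) relay extends a multiple-input multiple-output (MIMO) link at low cost, since it only rescales and retransmits what it receives. When the source uses an orthogonal space-time block code, the error rate is governed by one random variable, the SNR $\gamma$ at the destination. Its moment generating function [1,2] is proportional to the Hankel determinant

$$D_n=\det\Big(\int_0^\infty x^{i+j}w(x)\,dx\Big)_{i,j=0}^{n-1},\qquad w(x)=x^\alpha e^{-x}\Big(\frac{t+x}{T+x}\Big)^{N}.$$

Here $t$ is set by the relay gain, and high SNR corresponds to $T\to0$.

Chen, Haq and McKay [3] studied $D_n$ in two ways. With ladder operators they derived a partial differential equation in $(T,t)$, which reduces to Painlevé V as $t\to\infty$. With the Coulomb fluid method [5] they obtained a closed-form approximation, to which they added formal corrections. They gave no error bounds. Mu and Lyu [6] extended the differential equation to any number of times and derived its hard-edge limit. For one time, Min and Wu [7] computed expansions for large $n$ and for large $t$, the former from an assumed form of the series.

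Rigorous asymptotics are available for perturbations that are regular on the scale of the spectrum. Borot and Guionnet [8] proved expansions to all orders for one-cut ensembles. Charlier and Gharakhloo [9] treated Laguerre-type weights, and Berezin and Bufetov [10] obtained rates of convergence. For the present weight, these results require $T/n$ to stay away from zero, which excludes high SNR. Borot, Eynard and Giacchetto [11] bounded the formal coefficients of such expansions for a fixed spectral curve, but not the remainders. For integer $N$ there are also exact determinants of size $2N$ [12].

We prove two non-asymptotic results. Theorem 1 reduces the double-time problem to Painlevé V at finite $t$, to all orders and uniformly as $T\to0$. Theorem 2 gives an elementary expansion for the weights of Ref. [6], with a single remainder bound that covers fixed $T$, $T$ proportional to $n$, and fixed $n$. For fixed $N$ and $t$ proportional to $n$, the two theorems together give the moment generating function at every SNR with relative error $O(e^{-cn})$.

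We use loop equations, as in Refs. [8,13]. The analytic input is a variance bound valid for every weight. It adapts the Christoffel–Darboux estimates of Refs. [14,15] to the function $z/(z+x)$. The iteration uses shrinking domains, as in proofs of the Cauchy–Kovalevskaya theorem.

Section II states the reduction to Painlevé V. Section III states the Coulomb fluid expansion and shows that its error bound is optimal. Section IV gives the consequences for the relay. The theorems are proved in Appendices A and B, and the first correction is computed in Appendix C. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

### A. Relay Model and Performance Measure

The source, relay and destination have $N=N_s$, $N_R$ and $N_D$ antennas. The channel matrices $\mathbf H_1$ and $\mathbf H_2$ of the two hops have independent standard complex Gaussian entries. Let $R$ be the code rate, $\bar\gamma$ the average SNR at the relay, and $\tilde b$ the relay power. Then [1,3]

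$$\gamma=\frac{\bar\gamma}{RN}\operatorname{Tr}\big[\mathbf H_1^\dagger\mathbf H_2^\dagger(t+\mathbf H_2\mathbf H_2^\dagger)^{-1}\mathbf H_2\mathbf H_1\big],\qquad t=\frac{N_R(1+\bar\gamma)}{\tilde b}.$$

The symbol error rate (SER) of $M$-ary phase shift keying is

$$P_{\rm MPSK}=\frac1\pi\int_0^{\pi(M-1)/M}\mathcal M_\gamma\big|_{s=\sin^2(\pi/M)/\sin^2\theta}\,d\theta, \tag{1}$$

where $\mathcal M_\gamma$ is the mean of $e^{-s\gamma}$.

### B. Statistical Characterization of the SNR

Put $n=\min(N_R,N_D)$, $\alpha=|N_R-N_D|$, $m=n+\alpha$ and $T=t/(1+\bar\gamma s/(RN))$. Let $\mathbb E_0$ be the average over $(0,\infty)^n$ with density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i x_i^\alpha e^{-x_i}$. Then

$$\mathcal M_\gamma(T,t)=\mathbb E_0\prod_{i=1}^n\Big(\frac{1+x_i/t}{1+x_i/T}\Big)^N .$$

We allow all real $\alpha\ge0$ and $N>0$. More generally, for finitely many *charges* $(t_j,\lambda_j)$ with $t_j>0$ and $\lambda_j\in\mathbb R$, put

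$$\mathcal M=\mathbb E_0\prod_{i,j}(1+x_i/t_j)^{\lambda_j},\qquad \tau=\min_jt_j,\qquad\Lambda=\sum_j|\lambda_j|. \tag{2}$$

The relay corresponds to the charges $(t,N)$ and $(T,-N)$.

### C. The Coulomb Fluid Quantities

Let $a=(\sqrt m-\sqrt n)^2$ and $b=(\sqrt m+\sqrt n)^2$. For $\operatorname{Re}z>0$ define

$$\Delta(z)=\sqrt{(z+a)(z+b)}=\sqrt{(z+\alpha)^2+4nz},\qquad \eta_z=\sqrt{\frac{z+a}{z+b}} .$$

The Marchenko–Pastur density $\sigma_0(x)=\sqrt{(b-x)(x-a)}/(2\pi x)$ has mass $n$, and

$$g(z):=\int_a^b\frac{z\,\sigma_0(x)}{z+x}\,dx=\frac{\Delta(z)-\alpha-z}{2},$$

$$\ell(z):=\int_a^b\log\Big(1+\frac xz\Big)\sigma_0(x)\,dx=-v-n\log\Big(1-\frac vn\Big)-m\log\Big(1-\frac vm\Big),$$

where $v=n-g(z)$. Finally, set

$$\Sigma(z,w)=\log\frac{(1+\eta_z)(1+\eta_w)}{2(\eta_z+\eta_w)},\qquad F_{-1}=\sum_j\lambda_j\ell(t_j),\qquad F_0=\frac12\sum_{j,k}\lambda_j\lambda_k\Sigma(t_j,t_k).$$

In this notation, the Coulomb fluid approximation of Ref. [3] is $\mathcal M_{\rm CF}=e^{F_{-1}+F_0}$.

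## II. PAINLEVÉ V CHARACTERIZATION AT FINITE TIMES

The one-time function $\mathcal M_\gamma(T,\infty)=\mathbb E_0\prod_i(1+x_i/T)^{-N}$ is a Painlevé V tau function [4,7]. That is, with $\vartheta=T\partial_T$, the function $\sigma=\vartheta\log\mathcal M_\gamma(T,\infty)$ satisfies

$$(T\sigma'')^2=\big[\sigma-T\sigma'+2\sigma'^2-(n+m+N)\sigma'\big]^2-4\sigma'(\sigma'-n)(\sigma'-m)(\sigma'-N).$$

Define

$$Z(T)=e^{N\ell(T)}\mathcal M_\gamma(T,\infty),\qquad \rho=\tfrac12\Big(t+\sqrt{t^2+2(m+n)t}\Big),$$

$$\mathcal G(T,t)=e^{N\ell(t)}\left(\frac{(\eta_T+\eta_t)^2}{\eta_t(1+\eta_T)^2}\right)^{N^2/2}.$$

**Theorem 1.** *Let $n\ge1$, $\alpha\ge0$, $N>0$ and $0<T\le t$. Define $\varepsilon$ by*

$$\mathcal M_\gamma(T,t)=\mathcal G(T,t)\,\mathcal M_\gamma(T,\infty)\,e^{\varepsilon}.$$

*(a) For all such parameters,*

$$|\varepsilon|\le\frac{4N^3+2N}{\rho}. \tag{3}$$

*(b) There are linear differential operators $\mathcal P_k$ in $T$, of order at most $k$ and with elementary coefficients, such that the following holds. If $T\le t/10$ and $\rho\ge(1+N)^3$, then for every integer $K\ge1$,*

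$$\left|e^\varepsilon-1-\sum_{k=1}^{K-1}\frac{\mathcal P_kZ(T)}{Z(T)}\right|\le\left(\frac{CK(1+N)^3}{\rho}\right)^{K}. \tag{4}$$

Part (a) is proved in Appendix A. Part (b) is proved in Appendix B, where a finite recursion for $\mathcal P_k$ is given.

**Remark 1.** Neither bound depends on $T$. Since $\rho\ge\max(t,\sqrt{nt})$, the reduction holds when $t\to\infty$, as in Ref. [3]. It also holds when $n\to\infty$ with $t$ fixed, and even with $t\to0$ provided $nt\to\infty$.

**Remark 2.** Each $\mathcal P_kZ/Z$ is a polynomial in $\sigma$ and its derivatives, with elementary coefficients. Thus no transcendent other than Painlevé V appears at any order. The first operator is

$$\mathcal P_1=F_1(T,t)-F_1(T,\infty)-\frac{N}{\Delta(T)}\log\frac{(1-\eta_T)(\eta_t+\eta_T)}{(1+\eta_T)(\eta_t-\eta_T)}\;\Big(\vartheta-\big[\vartheta F_0(T,\infty)\big]\Big). \tag{5}$$

Here $F_1$ is given in (7), and $F_k(T,t)$ denotes $F_k$ for the relay charges.

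## III. COULOMB FLUID EXPANSION TO ALL ORDERS

### A. The Expansion

The next result shows that the accuracy of the Coulomb fluid formula is controlled by $\Delta(\tau)$, whatever the value of $n$.

**Theorem 2.** *There are elementary functions $F_1,F_2,\dots$, polynomial in the $\lambda_j$, with $F_k$ homogeneous of degree $-k$ in $(n,\alpha,t_1,t_2,\dots)$, such that the following holds. If $n\ge1$, $\alpha\ge0$ and $\Delta(\tau)\ge4\Lambda+1$, then for every integer $K\ge1$,*

$$\left|\log\mathcal M-\sum_{k=-1}^{K-1}F_k\right|\le\Lambda(\Lambda+K)\left(\frac{C(\Lambda+K)}{\Delta(\tau)}\right)^{K}. \tag{6}$$

*In particular, if $\Lambda+1\le c\Delta(\tau)$, then truncation at $K=\lfloor c\Delta(\tau)\rfloor$ leaves an error of at most $Ce^{-c\Delta(\tau)/2}$.*

The $F_k$ are defined in (B3), and the theorem is proved in Appendix B.

### B. The First Correction

Put $p_j=1-\eta_{t_j}$, $q_j=\eta_{t_j}^{-1}-1$, $P=\sum\lambda_jp_j$ and $Q=\sum\lambda_jq_j$. Appendix C gives

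$$F_1=\frac{bP^3-aQ^3}{96\,nm}+\frac1{384\,nm}\sum_j\lambda_j\Big[b\,p_j^2(p_j+3q_j)-a\,q_j^2(q_j+3p_j)\Big]. \tag{7}$$

For the relay, differentiating (7) at $s=0$ reproduces the formal $1/n$ correction to the mean of $\gamma$ found in Ref. [3].

### C. Optimality of the Remainder

Take the relay charges with integer $N$, $\alpha=n\ge8N+1$, $T=nT'$ and $t=nt'$. Then $\Delta(T)\ge n$ and $F_k=n^{-k}f_k(T',t')$.

For $k\ge1$, comparing (6) at orders $k$ and $k+1$ shows that $f_k$ is bounded. We may therefore let $(T',t')\to(0,\infty)$ along a sequence on which each such $f_k$ has a limit $f_k^*$. The quantities $F_{-1}-nN\log T$ and $F_0$ also converge, and

$$T^{-nN}\mathcal M_\gamma\longrightarrow\mathbb E_0\prod_ix_i^{-N}=\prod_{i=0}^{N-1}\frac{\Gamma(n-i)}{\Gamma(2n-i)} .$$

Inequality (6) survives the limit. By uniqueness of asymptotic series, the $f_k^*$ are the coefficients of Stirling's series:

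$$f_k^*=\frac{1-2^{-k}}{k(k+1)}\sum_{i=1}^N\mathsf B_{k+1}(i),$$

where the $\mathsf B_k$ are the Bernoulli polynomials.

Hence any bound of the form $A\,\Delta(\tau)^{-K}$ in (6), with $A$ depending only on $\Lambda$ and $K$, must have $A\ge|f_K^*|$. For $N=1$ and odd $K$ this is at least $(cK)^K$. For fixed $K$ it grows like $N^{K+2}$. So the power of $\Delta(\tau)$, the power of $\Lambda$, and the factorial growth in $K$ are all optimal.

## IV. ASYMPTOTIC PERFORMANCE ANALYSIS

### A. Accuracy at Every SNR

**Corollary 1.** *(i) Replacing $\mathcal M_\gamma(T,t)$ by $\mathcal G(T,t)\mathcal M_\gamma(T,\infty)$ in (1) changes $\log P_{\rm MPSK}$ by at most $(4N^3+2N)/\rho$.*

*(ii) Suppose $\rho\ge C(1+N)^3$. For every $s\ge0$, a finite truncation of (4) if $T\le t/10$, or of (6) if $T>t/10$, gives $\mathcal M_\gamma$ with relative error at most $C\exp(-c\rho/(1+N)^3)$. The same bound holds for the resulting SER.*

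*Proof.* The integrand of (1) is positive, so relative errors that are uniform in $s$ pass to the SER. This gives (i).

For (ii), take $K=\lfloor c\rho/(1+N)^3\rfloor$ in (4), with $c$ small, and note that $|\varepsilon|\le4$. If $T>t/10$, then $\Delta(T)\ge\Delta(t)/10\ge\rho/10$, and the last assertion of Theorem 2 applies. ∎

If the relay power is $\tilde b=\nu\bar\gamma$, as in Ref. [3], then $\rho\ge n/\sqrt\nu$ for all $\bar\gamma$. For fixed $N$ and $\nu$, the error in (ii) is therefore exponentially small in $n$.

### B. Range of Validity of the Coulomb Fluid Formula

Fix $\alpha/n$ and $0<T/n<t/n$, and let $1\le N=o(n)$. Equations (6) and (7) give

$$\log\frac{\mathcal M_\gamma}{\mathcal M_{\rm CF}}=(\chi+o(1))\frac{N^3}{n}+o(1),\qquad\chi=\frac{(\eta_t-\eta_T)^3}{96\,m}\Big(\frac{a}{\eta_T^3\eta_t^3}-b\Big).$$

The constant $\chi$ does not depend on $n$, and it is never zero when $\alpha=0$. If $\chi\ne0$, then in this range the Coulomb fluid formula is asymptotically exact if and only if $N=o(n^{1/3})$.

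In the same regime with $\alpha=0$, subtracting the one-time expansion gives

$$\varepsilon=\frac{N^3}{24n}\big[(1-\eta_T)^3-(\eta_t-\eta_T)^3\big]+O\Big(\frac Nn+\frac{N^4}{n^2}\Big).$$

So the order $N^3/\rho$ in (3) cannot be improved.

### C. High SNR

As $T\to0$ we have $\Delta(T)\to\alpha$. If $\alpha\ge8N+1$, Theorem 2 applies at every SNR. For smaller $\alpha$ the Coulomb fluid formula can fail completely.

Indeed, suppose $0<\alpha<N-1$. Then $\mathcal M_{\rm CF}$ is of order $T^{nN}$. Restricting the integral to $x_1<T$ and $1<x_2,\dots,x_n<2$ shows that $\mathcal M_\gamma$ is at least of order $T^{(n-1)N+\alpha+1}$, which is larger. Hence (6) needs some hypothesis relating $\Delta(\tau)$ to $\Lambda$.

Theorem 1(a) has no such restriction, and $\mathcal G(0,t)$ is finite and positive. For every antenna configuration it therefore gives the exact order of decay, and it gives the leading constant within the factor (3). For example, if $\alpha>N-1$, then

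$$\lim_{T\to0}T^{-nN}\mathcal M_\gamma(T,t)=e^{\varepsilon}\,\mathcal G(0,t)\prod_{j=1}^n\frac{\Gamma(\alpha+j-N)}{\Gamma(\alpha+j)},$$

with $\varepsilon$ obeying (3). This determines the array gain even when $\alpha$ stays bounded as $n$ grows.

## V. CONCLUSION

The double-time Hankel determinant of the AF relay is described at every SNR, and to exponential accuracy, by elementary functions and one Painlevé V transcendent. When $\Delta(T)$ is large, elementary functions suffice.

We have not computed the constants $C$ and $c$, and we do not claim that the dependence on $N$ in (4) is optimal. The expansions do not cover $-1<\alpha<0$, or values of $N$ above a fixed multiple of $\Delta(T)$ when $T$ is comparable to $t$.

## APPENDIX A: LOOP EQUATIONS AND A PRIORI BOUNDS

Let $\mathbb H=\{\operatorname{Re}z>0\}$. Let $\mathbb E$ denote the average in the ensemble with weight $x^\alpha e^{-x}\prod_j(1+x/t_j)^{\lambda_j}$. For $z\in\mathbb H$ put

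$$Y(z)=\sum_i\frac z{z+x_i},\qquad\phi=Y-g,\qquad X(z)=\sum_i\log\Big(1+\frac{x_i}z\Big)-\ell(z).$$

Then $zX'(z)=\phi(z)$ and $X(\infty)=0$.

### A Variance Bound for Every Weight

**Lemma 1.** *For any positive weight on $(0,\infty)$ with finite moments, any $z\in\mathbb H$ and any $\zeta\in\mathbb C$,*

$$\mathbb E|Y-\mathbb EY|^2\le\min\Big\{\frac14,\ \mathbb E\sum_i\Big|\frac z{z+x_i}\Big|^2\Big\},\qquad\mathbb E\,e^{\operatorname{Re}\zeta(Y-\mathbb EY)}\le e^{|\zeta|^2/8}.$$

*Proof.* Let $y(x)=z/(z+x)$, and let $\Pi$ be the orthogonal projection in $L^2(w)$ onto polynomials of degree less than $n$. The ensemble is determinantal with kernel $\Pi$, so

$$\mathbb E|Y-\mathbb EY|^2=\tfrac12\|[y,\Pi]\|_{\rm HS}^2=\|(1-\Pi)y\Pi\|_{\rm HS}^2 .$$

This is at most $\|y\Pi\|_{\rm HS}^2=\mathbb E\sum_i|y(x_i)|^2$.

If $p$ is a polynomial of degree less than $n$, then so is $yp-p(-z)y$. Hence $(1-\Pi)y\Pi$ has rank at most one, and its Hilbert–Schmidt norm equals its operator norm. The operator is unchanged if $y$ is replaced by $y-\frac12$, and $|y-\frac12|=\frac12|z-x|/|z+x|\le\frac12$. This proves the first bound.

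The second derivative of $s\mapsto\log\mathbb E e^{s\operatorname{Re}\zeta(Y-\mathbb EY)}$ is the variance of $\operatorname{Re}\zeta Y$ for the weight $we^{s\operatorname{Re}\zeta y}$. By the first bound it is at most $|\zeta|^2/4$. Integrating twice proves the second bound. ∎

### The Loop Equations

Write $F[z,w]=(F(z)-F(w))/(z-w)$, and define

$$\mathcal LF(z)=z\sum_j\lambda_jF[z,t_j],\qquad\mathcal DF(z,w)=zw\,\partial_wF[z,w].$$

For an ordered list $I$ of points of $\mathbb H$, put $U(I)=\mathbb E\prod_{w\in I}\phi(w)$. For any family $f$ of functions of lists, put $\mathcal Qf(\emptyset)=0$ and

$$\mathcal Qf(z,I)=f(z,z,I)+\mathcal L\big[f(\cdot,I)\big](z)+\sum_{w\in I}\mathcal D\big[f(\cdot,I\setminus w)\big](z,w).$$

**Lemma 2.** *With $u=\mathbb EY$,*

$$\mathbb EY(z)^2+(\alpha+z)u(z)-nz+\mathcal Lu(z)=0. \tag{A1}$$

*More generally,*

$$U(z,I)=\mu(z)U(I)+\sum_{w\in I}B(z,w)U(I\setminus w)-\frac{\mathcal QU(z,I)}{\Delta(z)}, \tag{A2}$$

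*where $\mu(z)=\sum_j\lambda_jz\,\partial_z\Sigma(z,t_j)$ and $B(z,w)=zw\,\partial_z\partial_w\Sigma(z,w)$.*

*Proof.* Let $\xi(x)=zx/(z+x)$ and $\Phi=\prod_{w\in I}\phi(w)$. Integrate $\sum_i\partial_{x_i}\big(\xi(x_i)\,\Phi\times\text{density}\big)$ over $(0,\infty)^n$. The boundary terms vanish. We have

$$\sum_{i,k}\xi[x_i,x_k]=Y(z)^2,\qquad\sum_i\frac{\xi(x_i)}{x_i+t_j}=zY[z,t_j],\qquad\sum_i\xi(x_i)\partial_{x_i}Y(w)=\mathcal DY(z,w).$$

Therefore

$$\mathbb E\Big[\big(Y^2+(\alpha+z)Y-nz+\mathcal LY\big)(z)\,\Phi+\sum_{w\in I}\mathcal DY(z,w)\prod_{w'\in I\setminus w}\phi(w')\Big]=0 .$$

The case $I=\emptyset$ is (A1).

Since $g^2+(\alpha+z)g=nz$, we have $Y^2+(\alpha+z)Y-nz=\phi^2+\Delta\phi$. This gives (A2) with $\mu=-\mathcal Lg/\Delta$ and $B=-\mathcal Dg/\Delta(z)$. To identify these functions, write $\eta=\eta_z$ and use

$$z=\frac{b\eta^2-a}{1-\eta^2},\qquad\Delta=\frac{(b-a)\eta}{1-\eta^2},\qquad\frac{d\eta}{dz}=\frac{1-\eta^2}{2\Delta}. \tag{A3}$$

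These formulas give

$$g[z,w]=\frac{(1-\eta_z)(1-\eta_w)}{2(\eta_z+\eta_w)}=-\Delta(z)\,\partial_z\Sigma(z,w),$$

which completes the proof. ∎

Put $\omega(z)=|z/(z+a)|^{1/2}\le1$. On $\mathbb H$ we have $|\eta_z|\le1$ and $|\arg\eta_z|\le\pi/4$. Consequently

$$|1-\eta_z|\le1\le|1+\eta_z|,\qquad|\eta_z+\eta_w|^2\ge|\eta_z|^2+|\eta_w|^2,\qquad|z\eta_z'/\eta_z|\le\tfrac12\omega(z)^2 .$$

It follows that, for $z,w\in\mathbb H$, and even for complex $t_j\in\mathbb H$,

$$|z\partial_z\Sigma(z,w)|\le\tfrac12\omega(z)^2,\qquad|\mu(z)|\le\tfrac12\Lambda\omega(z)^2,\qquad|B(z,w)|\le\tfrac18\omega(z)^2\omega(w)^2. \tag{A4}$$

### A Bound on the Mean

**Lemma 3.** *Suppose that $|\sum_j\lambda_jx/(x+t_j)|\le A$ for all $x>0$. One may always take $A=\Lambda$. Then, for $z\in\mathbb H$ and $p\ge1$,*

$$|\mathbb E\phi(z)|\le A_+:=\tfrac12\big(A+\sqrt{A^2+1}\big)\le A+\tfrac12,\qquad\|\phi(z)\|_{L^p}\le A+\tfrac12+C\sqrt p .$$

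*Proof.* By conjugation we may assume $\operatorname{Im}z\ge0$. Then $z/(z+x)$, $u$, $g$ and $\alpha+z$ all lie in the closed first quadrant. Since

$$\mathcal LY(z)=\sum_i\frac z{z+x_i}\sum_j\frac{\lambda_jx_i}{x_i+t_j},$$

estimating real and imaginary parts separately gives $|\mathcal Lu|\le A|u|$.

Put $\delta=u-g$, $V=\mathbb E(Y-u)^2$ and $D=|u+g+\alpha+z|$. The quadrant property gives $D\ge|u|$ and $D\ge|\delta|$. Equation (A1) reads

$$\delta\,(u+g+\alpha+z)=-V-\mathcal Lu .$$

By Lemma 1, $(|\delta|-A)D\le\frac14$. So either $|\delta|\le A$ or $(|\delta|-A)|\delta|\le\frac14$. In both cases $|\delta|\le A_+$.

The moment bound follows from this and the sub-Gaussian bound in Lemma 1. ∎

### Proof of Theorem 1(a)

We prove a slightly more general statement, which is needed in Appendix B. Take the charges $(t,\lambda)$ and $(T,-N)$ with $0\le\lambda\le N$. Lemma 3 applies with $A=N$. Put

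$$\Psi=\tfrac12\lambda^2\Sigma(t,t)-\lambda N\Sigma(t,T),\qquad f(\emptyset)=e^{-\Psi}\,\mathbb E_0\,e^{\lambda X(t)-NX(T)} .$$

We claim that

$$\Big|\log\frac{f(\emptyset)}{Z(T)}\Big|\le\frac{4N^3+2N}\rho. \tag{A5}$$

For $\lambda=N$ the logarithm is $\varepsilon$, so this contains (3).

Differentiation gives $t\partial_t\log f(\emptyset)=\lambda(\delta(t)-\mu(t))$. Equation (A2) with $I=\emptyset$ gives

$$\Delta\,(\delta-\mu)=-V-\delta^2-\mathcal L\delta .$$

The function $\delta$ is holomorphic on $\mathbb H$ and bounded by $A_+$. By the Schwarz–Pick lemma,

$$|t\delta'(t)|\le\tfrac12A_+,\qquad|\delta(t)-\delta(T)|\le2A_+\frac{t-T}{t+T}.$$

Hence $|\mathcal L\delta(t)|\le\frac52NA_+$. Using $A_+^2=NA_++\frac14$ and $NA_+\le N^2+\frac14$, we obtain

$$\Delta(t)\,|\delta(t)-\mu(t)|\le\tfrac12+\tfrac72NA_+\le4N^2+2 .$$

As $t\to\infty$, dominated convergence gives $f(\emptyset)\to Z(T)$. Moreover,

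$$\int_t^\infty\frac{dz}{z\Delta(z)}\le\int_t^\infty\frac{dz}{z\sqrt{z^2+2(m+n)z}}=\frac1\rho. \tag{A6}$$

Integrating from $t$ to $\infty$ proves (A5). ∎

## APPENDIX B: ITERATION OF THE LOOP EQUATIONS

### The Recursion

For $0<r<\pi/2$ let

$$\Omega(r)=\{e^\zeta:\operatorname{dist}(\zeta,[\log\tau,\infty))\le r\}\subset\mathbb H .$$

We work with families $f$ such that, for each length $l$ and each $r<\pi/2$, the function $f(z_1,\dots,z_l)$ is holomorphic and bounded on $\Omega(r)^l$. The family $U$ has this property, and Cauchy's estimates show that $\mathcal Q$ preserves it.

Given a number $h(\emptyset)$ and a family $k$, the equation

$$h(z,I)=\mu(z)h(I)+\sum_{w\in I}B(z,w)h(I\setminus w)+k(z,I) \tag{B1}$$

determines $h$ by induction on the length. Let $U^{(0)}$ be the solution with $h(\emptyset)=1$ and $k=0$. Let $\mathcal Rf$ be the solution with $h(\emptyset)=0$ and $k=-\mathcal Qf/\Delta(z)$.

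Equation (A2) says that $U=U^{(0)}+\mathcal RU$. Hence

$$U=\sum_{k=0}^{K-1}U^{(k)}+\mathcal R^KU,\qquad U^{(k)}:=\mathcal R^kU^{(0)}. \tag{B2}$$

Let a subscript $\theta$ mean that every $\lambda_j$ is replaced by $\theta\lambda_j$, and define

$$F_k=-\sum_j\lambda_j\int_0^1d\theta\int_{t_j}^\infty U_\theta^{(k)}(z)\,\frac{dz}z. \tag{B3}$$

Since $U^{(0)}(z)=\mu(z)$, this agrees with the earlier definition of $F_0$.

By (A3), each $U^{(k)}$ is polynomial in the $\lambda_j$ and rational in the $\eta$ variables. So $F_k$ is elementary. A common rescaling of $n$, $\alpha$ and all the points leaves $\mu$, $B$ and $\mathcal Q$ unchanged and rescales $\Delta$. This gives the homogeneity of $F_k$.

### The Basic Estimate

Fix an integer $L\ge1$, and put

$$\Omega_i=\Omega\Big(\frac12+\frac i{2L}\Big)\quad(0\le i\le L),\qquad S=C_0(\Lambda+L).$$

Here $C_0\ge2$ is an absolute constant, chosen so that Lemma 3 gives $\|\phi(z)\|_{L^{2L+2}}\le S$.

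Call a list $(z_1,\dots,z_l)$ *$i$-admissible* if it is empty, or if $z_1\in\Omega_i$ and $z_j\in\partial\Omega_{i_j}$ for $j\ge2$, where $i>i_2>\dots>i_l\ge0$. Such a list has length at most $L+1$. Its sublists are $i$-admissible, and it is itself $(i+1)$-admissible.

Put $\omega_I=\min_{z\in I}\omega(z)$ and $\omega_\emptyset=1$, and define

$$\|f\|_i=\sup_{I\ i\text{-admissible}}\frac{|f(I)|}{S^{|I|}\,\omega_I}.$$

For $z,w\in\Omega_L$ we shall use the elementary inequalities

$$|z-w|\ge c\min(1,|\log z-\log w|)\max(|z|,|w|),$$

$$\omega(w)\le C\max(1,|w/z|)\,\omega(z),\qquad|\Delta(z)|\ge c\,\Delta(\tau). \tag{B4}$$

**Lemma 4.** *(i) For $i<L$, $\|\mathcal Qf\|_i\le CS\|f\|_{i+1}$.*

*(ii) For $i\le L$, the solution of (B1) satisfies $\|h\|_i\le\max\{|h(\emptyset)|,\,2\|k\|_i\}$.*

*Both statements remain true if $\omega$ is replaced by $1$.*

*Proof.* (i) Normalize $\|f\|_{i+1}=1$. Let $(z,I)$ be $i$-admissible, with $|I|=l$, and put $\omega_*=\omega_{(z,I)}$.

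As a function of $z$, the ratio $|\mathcal Qf(z,I)|/\omega_*$ is the maximum of the moduli of two bounded holomorphic functions. By the Phragmén–Lindelöf principle we may assume $z\in\partial\Omega_i$. We estimate the three terms of $\mathcal Q$ in turn.

First, the list $(z,z,I)$ is $(i+1)$-admissible. Hence $|f(z,z,I)|\le S^{l+2}\omega_*$.

Second, $|\log z-\log t_j|\ge\frac12$, and $(t_j,I)$ is $i$-admissible. By (B4),

$$\Big|\frac z{z-t_j}\Big|\le\frac{C}{\max(1,t_j/|z|)},\qquad|f(t_j,I)|\le C\max(1,t_j/|z|)\,S^{l+1}\omega_* .$$

So the $\mathcal L$ term is at most $C\Lambda S^{l+1}\omega_*$.

Third, let $w\in I$ lie on $\partial\Omega_j$. Put $d=(i-j)/(2L)$ and $F=f(\cdot,I\setminus w)$. Then

$$\mathcal DF(z,w)=\frac{zw}{(z-w)^2}\big(F(z)-F(w)\big)-\frac z{z-w}\,wF'(w).$$

We have $|\log z-\log w|\ge d$, and the disc of radius $d$ about $\log w$ lies in $\log\Omega_i$. Put $\kappa=\max(|z/w|,|w/z|)$. By (B4) and Cauchy's estimate,

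$$\frac{|zw|}{|z-w|^2}\le\frac C{d^2\kappa},\qquad|F(z)|+|F(w)|\le C\kappa S^l\omega_*,$$

$$\Big|\frac z{z-w}\Big|\le\frac C{d\max(1,|w/z|)},\qquad|wF'(w)|\le\frac Cd\max(1,|w/z|)\,S^l\omega_* .$$

Thus $|\mathcal DF(z,w)|\le Cd^{-2}S^l\omega_*$. The points of $I$ lie on distinct contours, so $\sum_wd^{-2}\le CL^2$.

Since $\Lambda\le S$ and $L\le S$, the three terms together are at most $CS^{l+2}\omega_*$. This proves (i).

(ii) By (A4), the first two terms on the right of (B1) have modulus at most

$$\Big(\frac\Lambda{2S}+\frac L{8S^2}\Big)S^{l+1}\omega_*\|h\|_i\le\tfrac12S^{l+1}\omega_*\|h\|_i .$$

Since $\|h\|_i$ is finite, (ii) follows.

The same arguments apply when $\omega$ is replaced by $1$. ∎

### Proof of Theorem 2

Take $L=K+1$ and write $\Delta_*=\Delta(\tau)$. Lemma 4 and (B4) give

$$\|U^{(0)}\|_L\le1,\qquad\|\mathcal Rf\|_i\le\epsilon\|f\|_{i+1},\qquad\epsilon:=CS/\Delta_* .$$

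*Step 1: a weighted bound on $\phi$.* We show that

$$\|\phi(z)\|_{L^2}\le C\Delta_*\,\omega(z),\qquad z\in\Omega_L. \tag{B5}$$

If $|z|\ge a/e$, then $\omega(z)\ge c$, and Lemmas 1 and 3 give $\|\phi(z)\|_{L^2}\le\Lambda+1\le\Delta_*$.

Otherwise $\tau\le e|z|<a$. Since $ab=\alpha^2$, this gives $\alpha\le\Delta_*\le2\alpha$, and hence $\alpha\ge2\Lambda+\frac12$.

For real $y>0$, equation (A1) and the bound $|\mathcal Lu|\le\Lambda u$ give $ny\ge(\alpha-\Lambda)u(y)$. As $\alpha^2\ge4na$, it follows that $u(y)\le\alpha y/(2a)$. The same bound holds for $g(y)$.

Now $|z+x|\ge(|z|+x)/\sqrt2$. Therefore $|g(z)|$ and $\mathbb E\sum_i|z/(z+x_i)|$ are both at most $C\alpha\,\omega(z)^2$. By Lemma 1, so is the variance of $Y(z)$. Since $\alpha\ge\frac12$, (B5) follows.

*Step 2: the remainder in (B2).* Apply Hölder's inequality to $U(I)$. Use (B5) for the factor with the smallest $\omega$, and Lemma 3 for the other factors. This gives $\|U\|_L\le C(1+1/\epsilon)$.

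It follows that

$$\|\mathcal R^{K-1}U\|_1\le C\epsilon^{K-1}.$$

For $\epsilon\ge1$ this is immediate. For $\epsilon<1$, write $\mathcal R^{K-1}U=U^{(K-1)}+\mathcal R^KU$ and bound the two terms separately.

For a list with one real entry $z\ge\tau$, we have $\mathcal R^KU(z)=-\mathcal Q\mathcal R^{K-1}U(z)/\Delta(z)$. Lemma 4(i) therefore gives

$$|\mathcal R^KU(z)|\le CS^2\epsilon^{K-1}\frac{\omega(z)}{\Delta(z)}. \tag{B6}$$

*Step 3: integration.* We have

$$\int_\tau^\infty\frac{\omega(z)\,dz}{z\Delta(z)}\le\frac1{\sqrt{\tau+b}}\int_\tau^\infty\frac{dz}{\sqrt z\,(z+a)}\le\frac\pi{\Delta_*}. \tag{B7}$$

Estimate (B6) also holds with $U^{(0)}$ in place of $U$, so the integrals (B3) converge.

Differentiating $\log\mathbb E_0\exp\big(\theta\sum_j\lambda_jX(t_j)\big)$ in $\theta$ gives

$$\log\mathcal M=F_{-1}-\sum_j\lambda_j\int_0^1d\theta\int_{t_j}^\infty U_\theta(z)\,\frac{dz}z .$$

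The preceding estimates are uniform in $\theta\in[0,1]$. By (B2), (B6) and (B7), the left side of (6) is at most $C\Lambda S\epsilon^K$. This proves (6).

Finally, let $c$ be small, $\Lambda+1\le c\Delta_*$ and $K=\lfloor c\Delta_*\rfloor$. Then the right side of (6) is at most $\Delta_*^2e^{-K}$, which gives the last assertion. ∎

### Proof of Theorem 1(b)

The charge at $T$ may be too close to the origin to be placed inside the domains $\Omega_i$. We leave it outside, and replace evaluation at $T$ by differentiation in $T$.

Take $\tau=t$ in the definition of $\Omega_i$. Take also $L=K$, $\Lambda=2N$ and $\omega\equiv1$. Put

$$r_0=\tfrac12(1+N)^{-2},\qquad\mathbb D_i=\{T':|\log(T'/T)|\le ir_0/K\}.$$

Because $T\le t/10$, every $T'\in\mathbb D_K$ lies in $\mathbb H$ and outside all the $\Omega(r)$. It also satisfies $|T'|\le|z|/2$ for $z\in\Omega_K$.

Families now depend also on $\lambda\in[0,N]$ and, holomorphically, on $T'$ near $\mathbb D_K$. The functions $\mu$ and $\Psi$ refer to the charges $(t,\lambda)$ and $(T',-N)$, and $\vartheta=T'\partial_{T'}$. Define

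$$|\!|\!|f|\!|\!|_i=\sup_{0\le\lambda\le N,\ T'\in\mathbb D_i}e^{-K\lambda/N}\|f\|_i .$$

*Step 1: a closed equation.* Let

$$f(I)=e^{-\Psi}\,\mathbb E_0\Big[e^{\lambda X(t)-NX(T')}\prod_{w\in I}\phi(w)\Big].$$

Equation (A2) is linear, so $f$ satisfies it, first for real $T'$ and then by analytic continuation. Differentiating in $T'$ gives

$$Nf(T',I)=-\big(\vartheta+[\vartheta\Psi]\big)f(I).$$

For an arbitrary family $h$, define

$$\widetilde{\mathcal Q}h(z,I)=\mathcal Q_\lambda h(z,I)-\frac z{z-T'}\Big\{Nh(z,I)+\big(\vartheta+[\vartheta\Psi]\big)h(I)\Big\},$$

where $\mathcal Q_\lambda$ is the operator $\mathcal Q$ for the single charge $(t,\lambda)$. Then $\mathcal Qf=\widetilde{\mathcal Q}f$.

Since $\partial_\lambda\Psi=-\int_t^\infty\mu\,dz/z$, equation (A2) with $I=\emptyset$ gives

$$\partial_\lambda f(\emptyset)=\int_t^\infty\frac{\widetilde{\mathcal Q}f(z)}{z\Delta(z)}\,dz,\qquad f(\emptyset)\big|_{\lambda=0}=Z(T').$$

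Let $\widetilde{\mathcal R}h$ be the solution of (B1) with source $-\widetilde{\mathcal Q}h/\Delta(z)$ and with

$$\widetilde{\mathcal R}h(\emptyset)=\int_0^\lambda d\lambda'\int_t^\infty\frac{\widetilde{\mathcal Q}h(z)\big|_{\lambda'}}{z\Delta(z)}\,dz .$$

We have shown that $f=Z\,U^{(0)}+\widetilde{\mathcal R}f$. Define

$$\mathcal P_kZ=\big(\widetilde{\mathcal R}^k(Z\,U^{(0)})\big)(\emptyset)\Big|_{\lambda=N,\ T'=T}. \tag{B8}$$

Each application of $\widetilde{\mathcal R}$ differentiates $Z$ at most once. Each integrand is polynomial in $\lambda'$ and rational in $\eta_z$, with coefficients independent of $z$. So $\mathcal P_k$ has order at most $k$ and elementary coefficients.

Iterating the equation for $f$, the left side of (4) equals

$$\frac{|\widetilde{\mathcal R}^Kf(\emptyset)|}{Z(T)}\quad\text{at }\lambda=N,\ T'=T. \tag{B9}$$

*Step 2: the norm of $\widetilde{\mathcal R}$.* We have $|z/(z-T')|\le2$, and (A4) gives $|\vartheta\Psi|\le N^2/2$. By Cauchy's estimate, applying $\vartheta$ costs a factor $K/r_0$ on passing from $\mathbb D_{i+1}$ to $\mathbb D_i$. Together with Lemma 4(i), this gives

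$$|\!|\!|\widetilde{\mathcal Q}h|\!|\!|_i\le C\Big(S+\frac{K(1+N)^2}S\Big)|\!|\!|h|\!|\!|_{i+1}.$$

By (A6) and the bound $\int_0^\lambda e^{K\lambda'/N}d\lambda'\le(N/K)e^{K\lambda/N}$,

$$e^{-K\lambda/N}\,|\widetilde{\mathcal R}h(\emptyset)|\le\frac{NS}{K\rho}\,|\!|\!|\widetilde{\mathcal Q}h|\!|\!|_i .$$

Also $|\Delta(z)|\ge c\Delta(t)\ge c\rho$ on $\Omega_K$. Lemma 4(ii) applies for each $(\lambda,T')$, because (A4) allows complex charges. Since $S=C_0(2N+K)$, we conclude that

$$|\!|\!|\widetilde{\mathcal R}h|\!|\!|_i\le\frac{CK(1+N)^3}\rho\,|\!|\!|h|\!|\!|_{i+1}. \tag{B10}$$

*Step 3: an a priori bound.* Let $\mathbb E$ refer to the real charges $(t,\lambda)$ and $(T,-N)$, and put $\zeta=\log(T'/T)$. Replacing $T'$ by $T$ changes $\Psi$ by at most $N^2r_0/2\le1$. By (A5) and the hypothesis $\rho\ge(1+N)^3$,

$$|f(I)|\le CZ(T)\,\mathbb E\Big[e^{-N\operatorname{Re}(X(T')-X(T))}\prod_{w\in I}|\phi(w)|\Big].$$

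Now $X(T')-X(T)=\int_0^1\zeta\,\phi(Te^{s\zeta})\,ds$. Jensen's inequality and Lemmas 1 and 3 give

$$\mathbb E\,e^{-2N\operatorname{Re}(X(T')-X(T))}\le\exp\Big(2Nr_0\big(N+\tfrac12\big)+\tfrac12N^2r_0^2\Big)\le C .$$

Hölder's inequality and the choice of $S$ now give $|\!|\!|f|\!|\!|_K\le CZ(T)$.

Applying (B10) $K$ times, we find that (B9) is at most $Ce^K\big(CK(1+N)^3/\rho\big)^K$. After enlarging $C$, this is (4). ∎

## APPENDIX C: THE FIRST CORRECTIONS

The recursion gives

$$U^{(1)}(z)=-\frac{B(z,z)+\mu(z)^2+\mathcal L\mu(z)}{\Delta(z)},\qquad B(z,z)=\frac{nmz^2}{\Delta(z)^4}.$$

Assume $a>0$; the case $a=0$ follows by continuity. Put $\mathsf r(z)=z\sum_j\lambda_j/(z-t_j)$. From $\mu=-\mathcal Lg/\Delta$,

$$\mu+\frac{\mathsf r}2=\frac z{2\Delta(z)}\sum_j\lambda_j\Big(1+\frac{\Delta(t_j)}{z-t_j}\Big).$$

It follows that

$$\mu^2+\mathcal L\mu=\Big(\mu+\frac{\mathsf r}2\Big)^2-\frac{\mathsf r^2}4-z\sum_j\frac{\lambda_j\mu(t_j)}{z-t_j}$$

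is a rational function of $z$. It is regular at each $t_j$, bounded at infinity, and zero at the origin. Its only poles are simple ones at $-a$ and $-b$. Matching the residues gives

$$\mu^2+\mathcal L\mu=\frac z{4(b-a)}\Big(\frac{bP^2}{z+b}-\frac{aQ^2}{z+a}\Big).$$

Now use (A3) and $(b-a)^2=16nm$:

$$-U^{(1)}(z)\frac{dz}z=\frac1{16nm}\left[\frac{(b\eta^2-a)(1-\eta^2)^2}{8\eta^4}+\frac{bP^2}2-\frac{aQ^2}{2\eta^2}\right]d\eta .$$

Integrating from $\eta_{t_j}$ to $1$ gives

$$-\int_{t_j}^\infty U^{(1)}(z)\frac{dz}z=\frac{bp_j^2(p_j+3q_j)-aq_j^2(q_j+3p_j)}{384\,nm}+\frac{bP^2p_j-aQ^2q_j}{32\,nm}. \tag{C1}$$

The right side is the $\lambda_j$-derivative of (7). Hence (B3) yields (7).

For $\mathcal P_1$, note that $\vartheta F_0=-N\mu(T)$ and $F_0=\Psi+F_0(T,\infty)$. These identities give

$$\widetilde{\mathcal Q}(Z\,U^{(0)})(z)=-\Delta(z)\,U^{(1)}(z)\,Z-\frac z{z-T}\Big(\vartheta-\big[\vartheta F_0(T,\infty)\big]\Big)Z .$$

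Insert this in (B8). By (C1), the first term contributes $\big(F_1(T,t)-F_1(T,\infty)\big)Z$. For the second term, (A3) gives

$$\int_t^\infty\frac{dz}{(z-T)\Delta(z)}=\frac1{\Delta(T)}\log\frac{(1-\eta_T)(\eta_t+\eta_T)}{(1+\eta_T)(\eta_t-\eta_T)} .$$

This proves (5).
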